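\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Valuations from defining sequences]{A short construction of valuations from defining sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rational rank 1 valuations dominating $k[x,y,z]_{(x,y,z)}$, where $k$ is any field. Kashcheyeva proved that suitable sequences of rational numbers and nonzero scalars determine exactly one such valuation. We give a short proof of her theorem. It consists of a statement about polynomials in one variable, proved by induction along a monomial order and then applied twice. Only the definition of a valuation and elementary algebra are used.
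\end{abstract}

\maketitle

\section{Introduction}

When can one prescribe the values of an infinite list of polynomials and be sure that exactly one valuation takes these values? The question arises whenever a semigroup is to be realized as the semigroup of a valuation on a local ring. For regular local rings of dimension 2 the possible semigroups are known, by work of Spivakovsky \cite{Spi} and of Cutkosky and Vinh \cite{CV}. To produce examples in dimension 3, Kashcheyeva \cite{K} attaches to numerical data two sequences of \emph{defining polynomials} in $k[x,y,z]$, subject to the recursions
\begin{align*}
P_{i+1}&=P_i^{q_i}-\lambda_i\prod_{j=0}^{i-1}P_j^{n_{i,j}},\\
Q_{i+1}&=x^{\bar r_{i,0}}Q_i^{\bar s_i}-\bar\mu_i\prod_{j\ge0}P_j^{\bar n_{i,j}}\prod_{j=1}^{i-1}Q_j^{\bar l_{i,j}}.
\end{align*}
Her main theorem \cite[Theorem 5.1]{K} says that a unique valuation dominating $k[x,y,z]_{(x,y,z)}$ takes the prescribed values on all $P_i$ and $Q_i$. We reprove this theorem under the same hypotheses.

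The general method for such questions is that of key polynomials and augmented valuations, due to MacLane \cite{MacL} and extended by Vaqui\'e \cite{Vaq}. To use it one needs the augmentation theorem, a verification that each polynomial is a key polynomial for the preceding valuation, and a passage to the limit. Favre and Jonsson \cite[Chapter 2]{FJ} give a version with binomial recursions in two variables. Moghaddam \cite{Mogh} extends their version to more variables, under a positivity condition which here would mean that every $\bar r_{i,0}$ is zero. The proof in \cite[Section 6]{K} avoids key polynomials but also passes to a limit, through a two-parameter family of truncated valuations $\nu_{M,N}$. Different terms of a truncated expansion can have the same value. To rule out cancellation, that proof follows the exponents of $P_M$ and $Q_N$ through two double inductions, keeping account of the powers of $x$ that clear denominators.

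We use neither truncations nor key polynomials. In the expansion of a polynomial with respect to the whole sequence, all terms have different weights. So the least weight is multiplicative as soon as it takes the expected value on each monomial in the defining polynomials. This last fact (Lemma \ref{key}) takes a few lines, because the recursion writes a monomial as a sum of two earlier terms, one of the same weight and one of greater weight. Letting the coefficients range over a valued field removes the denominators and allows one argument to serve for both sequences.

Several of the ingredients come from earlier work. The expansion, the formula for the valuation, and the idea of substituting the recursion into a monomial are all in \cite{Mogh} and \cite{K}. Closest in spirit is \cite[Lemma 2.1]{CT}, where Cutkosky and Teissier treat a particular family of recursions with all exponents $q_i$ equal to 2. They define the valuation from the whole expansion, observe that the lowest term is unique, and check the axioms directly. Our argument is a general and short form of that kind of verification. Induction along a monomial order is the usual device of Gr\"obner basis theory; see Kaveh and Manon \cite{KM} for its use with valuations. Binomial relations perturbed by terms of greater weight are the overweight deformations of Teissier \cite{T}. No result of these papers is assumed below.

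Section \ref{preliminaries} contains an arithmetical lemma. In section \ref{defining} we recall the defining polynomials and state the theorem, which is proved in section \ref{properties}. The example in section \ref{examples} shows that the hypothesis on the indices $q_i$ and $\bar s_i$ cannot be omitted. Results of \cite{K} are numbered as in the arXiv version.

\section{Preliminary results}\label{preliminaries}

Let $\Gamma$ be a nonzero subgroup of $\QQ$ and let $\{\gamma_i\}_{i>0}$ be rational numbers. Set $\Gamma_0=\Gamma$ and, for $i>0$,
$$
\Gamma_i=\Gamma_{i-1}+\gamma_i\ZZ,\qquad e_i=\min\{e\in\ZZ_{>0}\mid e\gamma_i\in\Gamma_{i-1}\}.
$$
The following fact is standard; compare \cite[Lemma 3.1]{K} and \cite[Lemma 2.1]{Mogh}.

\begin{lemma}\label{digits}
Suppose that $\alpha\in\Gamma_n$. Then there are unique integers $a_1,\dots,a_n$ such that $0\le a_i<e_i$ for all $i$ and $\alpha-\sum_{i=1}^n a_i\gamma_i\in\Gamma$.
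\end{lemma}

\begin{proof}
There is nothing to prove for $n=0$. For $n>0$ the group $\Gamma_n/\Gamma_{n-1}$ is cyclic of order $e_n$, generated by $\gamma_n$. So exactly one $a_n$ with $0\le a_n<e_n$ satisfies $\alpha-a_n\gamma_n\in\Gamma_{n-1}$, and we conclude by induction.
\end{proof}

\section{Defining sequences}\label{defining}

Let $k$ be a field. Fix positive rational numbers $\{\beta_i\}_{i\ge0}$ and $\{\bar\gamma_i\}_{i>0}$, and nonzero elements $\{\lambda_i\}_{i>0}$ and $\{\bar\mu_i\}_{i>0}$ of $k$. Let $G$ be the group generated by all the $\beta_i$. For $i>0$ set
\begin{align*}
q_i&=\min\{q\in\ZZ_{>0}\mid q\beta_i\in\beta_0\ZZ+\dots+\beta_{i-1}\ZZ\},\\
\bar s_i&=\min\{s\in\ZZ_{>0}\mid s\bar\gamma_i\in G+\bar\gamma_1\ZZ+\dots+\bar\gamma_{i-1}\ZZ\}.
\end{align*}
These are the numbers $e_i$ of section \ref{preliminaries} for $(\beta_0\ZZ,\{\beta_i\}_{i>0})$ and for $(G,\{\bar\gamma_i\}_{i>0})$. By Lemma \ref{digits} there are unique expressions with integer coefficients
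\begin{align}
q_i\beta_i&=n_{i,0}\beta_0+\sum_{j=1}^{i-1}n_{i,j}\beta_j,\label{relP}\\
\bar s_i\bar\gamma_i&=\bar a_i\beta_0+\sum_{j\ge1}\bar n_{i,j}\beta_j+\sum_{j=1}^{i-1}\bar l_{i,j}\bar\gamma_j,\label{relQ}
\end{align}
in which $0\le n_{i,j},\bar n_{i,j}<q_j$ and $0\le\bar l_{i,j}<\bar s_j$ for $j>0$, and all sums are finite. For (\ref{relQ}), apply the lemma first over $G$, and then over $\beta_0\ZZ$ to the remainder. By uniqueness, these coefficients agree with those of \cite[Section 5]{K}. Put $\bar n_{i,0}=\max(0,\bar a_i)$ and $\bar r_{i,0}=\max(0,-\bar a_i)$. We assume that for all $i>0$
\begin{equation}\label{growth}
\beta_{i+1}>q_i\beta_i,\qquad \bar\gamma_{i+1}>\bar r_{i,0}\beta_0+\bar s_i\bar\gamma_i.
\end{equation}
Then $n_{i,0}>0$, since
$$
\sum_{j=1}^{i-1}n_{i,j}\beta_j\le\sum_{j=1}^{i-1}(q_j-1)\beta_j\le\sum_{j=1}^{i-1}(\beta_{j+1}-\beta_j)<q_i\beta_i.
$$
The defining polynomials are the elements of $k[x,y,z]$ given by $P_0=x$, $P_1=y$, $Q_1=z$ and, for $i>0$,
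\begin{align}
P_{i+1}&=P_i^{q_i}-\lambda_i\prod_{j=0}^{i-1}P_j^{n_{i,j}},\label{defP}\\
Q_{i+1}&=x^{\bar r_{i,0}}Q_i^{\bar s_i}-\bar\mu_i\prod_{j\ge0}P_j^{\bar n_{i,j}}\prod_{j=1}^{i-1}Q_j^{\bar l_{i,j}}.\label{defQ}
\end{align}

\begin{theorem}[{\cite[Theorem 5.1]{K}}]\label{main}
Suppose that $q_i>1$ for infinitely many $i$ and $\bar s_i>1$ for infinitely many $i$. Then exactly one $\QQ$-valued valuation $\nu$ of $k(x,y,z)$ dominates $k[x,y,z]_{(x,y,z)}$ and satisfies $\nu(P_i)=\beta_i$ for all $i\ge0$ and $\nu(Q_i)=\bar\gamma_i$ for all $i>0$.
\end{theorem}

\section{Properties of defining polynomials}\label{properties}

We treat both sequences at once by working in one variable. Let $L$ be a field with a valuation $v$ whose value group $\Gamma$ is a nonzero subgroup of $\QQ$. Let $\gamma_i$, $\Gamma_i$ and $e_i$ be as in section \ref{preliminaries}, and let $\phi_1=t,\phi_2,\phi_3,\dots$ be elements of $L[t]$.

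A \emph{monomial} is a finite product $M=\prod\phi_i^{a_i}$ with $a_i\in\ZZ_{\ge0}$. A \emph{term} is a product $cM$ with $c\in L\setminus\{0\}$, and its \emph{weight} is
$$
w(cM)=v(c)+\sum a_i\gamma_i.
$$
Monomials and terms are regarded as formal expressions, so the weight is well defined and is additive on products. We call $M$ and $cM$ \emph{reduced} if $a_i<e_i$ for all $i$. We make two assumptions.
\begin{itemize}
\item[(A)] Infinitely many $e_i$ are greater than 1.
\item[(B)] For every $i>0$ there is an identity $\phi_i^{e_i}=A_i+B_i$ in $L[t]$, where $A_i$ is a reduced term in $\phi_1,\dots,\phi_{i-1}$ of weight $e_i\gamma_i$, and $B_i=b_i\phi_{i+1}$ is a term of weight greater than $e_i\gamma_i$.
\end{itemize}

\begin{lemma}\label{basis}
For all $i>0$ we have $\deg A_i<\deg\phi_i^{e_i}=\deg\phi_{i+1}$. There are only finitely many monomials of each degree, and the reduced monomials form a basis of $L[t]$ over $L$.
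\end{lemma}

\begin{proof}
Put $d_i=e_1\cdots e_{i-1}$, so that $\deg\phi_1=d_1=1$. If $\deg\phi_j=d_j$ for all $j\le i$, then $\deg A_i\le\sum_{j<i}(e_j-1)d_j=d_i-1$, and (B) gives $\deg\phi_{i+1}=e_id_i=d_{i+1}$. This proves the first statement by induction.

By (A) we have $d_i\to\infty$. Hence each degree contains only finitely many monomials, and each nonnegative integer has a unique mixed radix expansion $\sum a_id_i$ with $0\le a_i<e_i$. Thus there is exactly one reduced monomial of each degree, and these form a basis.
\end{proof}

So every nonzero $f\in L[t]$ is uniquely a sum of reduced terms with distinct monomials, which we call the \emph{expansion} of $f$. By Lemma \ref{digits} \emph{the terms of an expansion have distinct weights}, since their weights are distinct even modulo $\Gamma$. Define $\nu(f)$ to be the least of these weights, and set $\nu(0)=\infty$. Comparing coefficients in the basis, we get
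$$
\nu(cf)=v(c)+\nu(f),\qquad \nu(f+g)\ge\min(\nu(f),\nu(g))
$$
for $c\in L$ and $f,g\in L[t]$. As usual, it follows that
\begin{equation}\label{strict}
\nu(f+g)=\nu(f)\quad\text{whenever}\quad\nu(f)<\nu(g).
\end{equation}

\begin{lemma}\label{key}
Suppose that $T$ is a term, not necessarily reduced. Then $\nu(T)=w(T)$.
\end{lemma}

\begin{proof}
Order the monomials by degree, and those of equal degree lexicographically by $(a_1,a_2,\dots)$. By Lemma \ref{basis} each monomial has finitely many predecessors, so we may use induction on the monomial of $T$.

If $T$ is reduced, the claim is the definition of $\nu$. Otherwise $T=S\phi_i^{e_i}$ for some term $S$ and some $i$, and
$$
T=SA_i+SB_i.
$$
The monomials of both summands precede that of $T$. Indeed, $SA_i$ has smaller degree than $T$, while $SB_i$ has the same degree, the same exponents of $\phi_1,\dots,\phi_{i-1}$, and a smaller exponent of $\phi_i$. By induction and (B),
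$$
\nu(SA_i)=w(SA_i)=w(T)<w(SB_i)=\nu(SB_i).
$$
Now (\ref{strict}) gives $\nu(T)=w(T)$.
\end{proof}

\begin{proposition}\label{extension}
Suppose that {\rm(A)} and {\rm(B)} hold. Then $v$ has exactly one extension to a $\QQ$-valued valuation of $L(t)$ in which $\phi_i$ has value $\gamma_i$ for all $i$. Its value group is $\bigcup_i\Gamma_i$.
\end{proposition}

\begin{proof}
Let $f=\sum_jT_j$ and $g=\sum_lT'_l$ be the expansions of two nonzero polynomials, with $T_1$ and $T'_1$ the terms of least weight. Then $fg=\sum_{j,l}T_jT'_l$, and $\nu(T_jT'_l)=w(T_j)+w(T'_l)$ by Lemma \ref{key}. This number is least for $j=l=1$ and for no other pair. So by (\ref{strict})
$$
\nu(fg)=w(T_1)+w(T'_1)=\nu(f)+\nu(g).
$$
Therefore $\nu$ extends to a valuation of $L(t)$. By Lemma \ref{key} it agrees with $v$ on $L$ and satisfies $\nu(\phi_i)=\gamma_i$. Its values on nonzero polynomials are weights, so its value group is $\bigcup_i\Gamma_i$.

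Any extension of $v$ with the prescribed values assigns to each term its weight. The terms of an expansion have distinct weights, so such an extension assigns to their sum the least of these weights. Hence it equals $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First take $L=k(x)$, $v=\beta_0\ord_x$, $t=y$, $\phi_i=P_i$ and $\gamma_i=\beta_i$. Then $e_i=q_i$, so (A) holds. Equation (\ref{defP}) reads
$$
P_i^{q_i}=\lambda_ix^{n_{i,0}}\prod_{j=1}^{i-1}P_j^{n_{i,j}}+P_{i+1},
$$
and this is (B), by (\ref{relP}) and (\ref{growth}). Proposition \ref{extension} gives a valuation $\nu_1$ of $k(x,y)$ that is trivial on $k$, has value group $G$, and satisfies $\nu_1(P_i)=\beta_i$ for all $i\ge0$.

Next take $L=k(x,y)$, $v=\nu_1$, $t=z$, $\phi_i=Q_i$ and $\gamma_i=\bar\gamma_i$. Then $e_i=\bar s_i$, so (A) holds. Dividing (\ref{defQ}) by $x^{\bar r_{i,0}}$ we get
$$
Q_i^{\bar s_i}=\Big(\bar\mu_ix^{\bar a_i}\prod_{j\ge1}P_j^{\bar n_{i,j}}\Big)\prod_{j=1}^{i-1}Q_j^{\bar l_{i,j}}+x^{-\bar r_{i,0}}Q_{i+1},
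$$
and this is (B), by (\ref{relQ}) and (\ref{growth}). Proposition \ref{extension} extends $\nu_1$ to a valuation $\nu$ of $k(x,y,z)$ with $\nu(Q_i)=\bar\gamma_i$ for all $i$. Since $\nu$ is trivial on $k$ and positive on $x$, $y$ and $z$, a polynomial has positive value if its constant term is zero, and value zero otherwise. So $\nu$ dominates $k[x,y,z]_{(x,y,z)}$.

Finally, let $\nu'$ be any valuation as in the theorem. It vanishes on the units of $k[x,y,z]_{(x,y,z)}$ and $\nu'(x)=\beta_0$, so its restriction to $k(x)$ is $\beta_0\ord_x$. The uniqueness in Proposition \ref{extension} shows first that $\nu'=\nu_1$ on $k(x,y)$, and then that $\nu'=\nu$.
\end{proof}

\begin{remark}
Proposition \ref{extension} may be applied repeatedly to treat any number of variables. Its proof is also valid with any totally ordered abelian group in place of $\QQ$, provided all the $e_i$ are finite.
\end{remark}

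\section{An example}\label{examples}

Assumption (A) was used only to make the degrees of the $\phi_i$ tend to infinity. Neither of the corresponding hypotheses in Theorem \ref{main} can be omitted.

\begin{example}
Let $\beta_0=1$, and let $\beta_i=i$ and $\lambda_i=1$ for $i>0$. Then every $q_i$ equals 1, the first inequality of (\ref{growth}) holds, and $P_{i+1}=y-x-\dots-x^i$. For all $i>0$ we have
$$
(1-x)y-x=(1-x)P_{i+1}-x^{i+1}.
$$
A valuation as in Theorem \ref{main} would give the nonzero polynomial on the left a value of at least $i+1$ for every $i$. So no such valuation exists, whatever the $\bar\gamma_i$ are.

Now take any sequence $\{\beta_i\}_{i\ge0}$ with $\beta_0=1$ that satisfies the first inequality of (\ref{growth}), and let $\bar\gamma_i=i$ and $\bar\mu_i=1$. Then $\bar s_i=1$ and $\bar r_{i,0}=0$ for all $i$, the second inequality of (\ref{growth}) holds, and $Q_{i+1}=z-x-\dots-x^i$. The same argument applies to $(1-x)z-x$.
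\end{example}

\end{document}
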